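\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Var}{\mathrm{Var}(\Omega,\R^N)}

\begin{document}

\title[Orthogonal splitting and strong local minimizers]{Orthogonal splitting and sufficient conditions for strong local minimizers}
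\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Grabovsky--Mengesha sufficiency theorem, in the form stated by Campos Cordero: under strong quasiconvexity in the interior and at the free boundary, a $C^1$-extremal with strictly positive second variation is an $\LL^p$-local minimizer. Each variation is projected onto a fixed finite-dimensional space of $C^1$ maps, orthogonally with respect to the second variation. The second variation controls the projection, a G{\aa}rding inequality controls the remainder, and one pointwise inequality combines the two. Neither Young measures nor a decomposition into oscillations and concentrations are used. The proof covers mixed boundary conditions and every exponent $p\geq2$, and it shows that the coercivity hypothesis of the theorem can be dropped. It also extends to integrands with lower order terms.
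\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

By Taylor's formula, a smooth extremal with strictly positive second variation minimizes a variational integral against perturbations with uniformly small gradient. The sufficiency problem of the Calculus of Variations asks what must be added when only the perturbation itself is small. For scalar problems the answer goes back to Weierstrass and, in several independent variables, to Hestenes \cite{Hestenes}.

In the vectorial case, Meyers \cite{Meyers} identified Morrey's quasiconvexity \cite{Morrey} as a necessary condition, and Ball and Marsden \cite{BM} found its counterpart on the free part of the boundary. Ball \cite[Section 6.2]{Ball} conjectured that strengthened forms of these two conditions complete the list of sufficient conditions at a smooth extremal. An example of Kristensen and Taheri \cite{KT} shows that smoothness cannot be weakened here to Lipschitz continuity.

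Grabovsky and Mengesha \cite{GM} proved the conjecture for $C^1$-extremals. They separate the oscillations of a sequence of variations from its concentrations, by the decomposition theorem of \cite{FMP,Kristensen}, and they treat the concentrations by a localization principle. Campos Cordero \cite[Theorem 3.1]{CC} gave a second proof, for homogeneous integrands, in which that principle is replaced by Zhang's theorem on minimality in small sets \cite{Zhang}. Her method was developed, in terms of G{\aa}rding inequalities, for non-smooth domains in \cite{CCKo} and for general differential constraints by Koumatos and Vikelis \cite{KV}, who also obtained a quantitative form of the minimality. All these proofs decompose a normalized sequence of variations and pass to the limit with Young measures. For $p>2$ they all assume some form of coercivity.

More recently, Campos Cordero and Kristensen \cite{CCKr} found a shorter route for Dirichlet conditions and quadratic growth. They prove the G{\aa}rding inequality by averaging over the translates of a grid, and observe that it makes the energy coercive on a subspace of finite codimension. Local minimality then follows from the convergence of a nonlinear Rayleigh quotient \cite[Theorem A]{CCKr}: they minimize at a prescribed $\LL^2$-distance from the extremal, let this distance tend to zero, expand in the direction of the weak limit of the normalized minimizers, and apply the G{\aa}rding inequality to the remainder. Extensions to faster growth in the Dirichlet case are also discussed there. Laux \cite[Lemma 4]{Laux} uses shifted grids to prove a G{\aa}rding inequality on the torus for every $p>1$.

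The purpose of this paper is to prove the whole of \cite[Theorem 3.1]{CC}, free boundary and superquadratic growth included, by a direct estimate for a single variation $\varphi$. We regard the second variation $\cB$ as a scalar product and write $\varphi=a+b$, where $a$ is the orthogonal projection of $\varphi$ onto a fixed finite-dimensional space $X$ of $C^1$ maps. If $a$ is small, then $\nabla a$ is uniformly small, and the energy increment $\cE$ satisfies
\[
\cE(a+b)\geq\tfrac12\cB(a,a)+\cB(a,b)+\cE(b)-\text{small error},
\]
however large $\nabla b$ may be. The first term is positive by hypothesis and the second one is zero. The third is positive by the G{\aa}rding inequality, provided that $X$ is large enough.

Finite-dimensional reductions are classical, as in the Lyapunov--Schmidt method, and the use of the G{\aa}rding inequality on a remainder comes from \cite{CC,CCKr}. Our contribution is the choice of the splitting, which is the same for all variations and cancels the cross term exactly. It removes the normalization, the auxiliary minimization problem and the limiting analysis of the nonlinear energy. Compactness of sequences is used only in a linear lemma based on Rellich's theorem. Since nothing is normalized, there is no need to compare $\|\nabla\varphi\|_{\LL^p}^p$ with $\|\nabla\varphi\|_{\LL^2}^2$, and the coercivity hypothesis disappears. This answers a question raised in \cite[Remark 3.2]{CC}.

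Section \ref{SecPrelim} contains the setting and the pointwise estimates, and the theorem is proved in Section \ref{SecMain}. Section \ref{SecLower}, which is not needed for that proof, treats lower order terms. The regularity theorems of \cite{CC} are neither used nor revisited.

\section{Preliminaries}\label{SecPrelim}

Let $\Omega\subseteq\R^n$ be a bounded domain of class $C^1$ and let $p\in[2,\infty)$. We study the functional
\[
\cF(u):=\int_\Omega F(\nabla u)\dx
\]
under the following assumptions, in which $c_1,c_2>0$, $Q$ is the unit cube and $V(z):=(1+|z|^2)^{\frac{p-2}{4}}z$.
\begin{itemize}
\item[(H0)] $F\in C^2(\R^{N\times n})$.
\item[(H1)] $|F(z)|\leq c_1(1+|z|^p)$ for all $z\in\R^{N\times n}$.
\item[(H2)] For all $z\in\R^{N\times n}$ and $\psi\in\W^{1,\infty}_0(Q,\R^N)$,
\[
c_2\int_Q|V(\nabla\psi)|^2\dx\leq\int_Q\bigl(F(z+\nabla\psi)-F(z)\bigr)\dx.
\]
\end{itemize}
A quasiconvex function is convex in each entry of $z$ \cite[Theorem 5.3]{Dac}. Comparing each partial derivative with the difference quotients of step $\pm(1+|z|)$, we get from (H1) the usual bound
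\begin{equation}\label{Fprime}
|F'(z)|\leq c(1+|z|^{p-1}).
\end{equation}

\begin{notation}
We write $B(x,r)$ for an open ball, $\|\cdot\|_q$ for the norm of $\LL^q(\Omega)$ and $c$ for constants that may change from line to line. For a vector or matrix $z$ and a map $f$ on $\Omega$ we put
\[
S(z):=|z|^2+|z|^p,\qquad \cS(f):=\int_\Omega S(f)\dx=\|f\|_2^2+\|f\|_p^p.
\]
Note that $S(z)\leq2|V(z)|^2$ and $S(z+w)\leq2^{p-1}(S(z)+S(w))$.
\end{notation}

Boundary values are prescribed on a non-empty, relatively open set $\Gamma_D\subseteq\partial\Omega$. The free boundary $\Gamma_N:=\partial\Omega\setminus\overline{\Gamma_D}$ may be empty.

\begin{definition}
The \textbf{space of variations} $\Var$ is the closure in $\W^{1,p}$ of
\[
\cV:=\{\varphi\in C^1(\overline\Omega,\R^N):\varphi=0\text{ on }\Gamma_D\}.
\]
A map $u\in C^1(\overline\Omega,\R^N)$ is an \textbf{$F$-extremal} if $\int_\Omega\langle F'(\nabla u),\nabla\varphi\rangle\dx=0$ for all $\varphi\in\Var$. It is an \textbf{$\LL^q$-local minimizer} if $\cF(u)\leq\cF(u+\varphi)$ for all $\varphi\in\Var$ with $\|\varphi\|_q$ small enough. For $q=\infty$ one speaks of a \textbf{strong local minimizer}.
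\end{definition}

Poincar\'e's inequality $\|\varphi\|_q\leq c\|\nabla\varphi\|_q$ holds on $\cV$ for $q=2$ and $q=p$. We shall work with the shifted integrand
\begin{equation}\label{defG}
G(\xi,z):=F(\xi+z)-F(\xi)-\langle F'(\xi),z\rangle=\int_0^1(1-t)F''(\xi+tz)[z,z]\dt.
\end{equation}
Parts (a) and (b) of the next lemma are standard; compare \cite[Lemma II.3]{AF} and \cite[Lemma 3.9]{CC}. Part (c) rests on the identity known in convex optimization as the three-point identity \cite{CT}.

\begin{lemma}\label{LemG}
Assume $\mathrm{(H0)}$ and \eqref{Fprime}, and let $M\geq0$. There exist $L>0$ and, for every $\varepsilon>0$, a number $\sigma\in(0,1)$ such that, whenever $|\xi|\leq M$, $|\eta|\leq\sigma$ and $|w-z|\leq\sigma|z|$,
\begin{itemize}
\item[(a)] $|G(\xi,z)|\leq LS(z)$;
\item[(b)] $|G(\xi+\eta,w)-G(\xi,z)|\leq\varepsilon S(z)$;
\item[(c)] $G(\xi,\eta+z)\geq\frac12F''(\xi)[\eta,\eta]+F''(\xi)[\eta,z]+G(\xi,z)-\varepsilon\bigl(|\eta|^2+S(z)\bigr)$.
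\end{itemize}
\end{lemma}

\begin{proof}
For $|\xi|\leq M+1$ the derivatives
\[
\partial_zG=F'(\xi+z)-F'(\xi)\qquad\text{and}\qquad\partial_\xi G=\partial_zG-F''(\xi)z
\]
are bounded by $c(|z|+|z|^{p-1})$. This follows from (H0) if $|z|<1$ and from \eqref{Fprime} if $|z|\geq1$. The bound on $\partial_zG$ gives (a), and also $|G(\xi+\eta,w)-G(\xi+\eta,z)|\leq c\sigma S(z)$.

Let $\omega$ be the modulus of continuity of $F''$ on the closed ball of radius $M+2$ about $0$. Using the integral in \eqref{defG} if $|z|<1$, and the bound on $\partial_\xi G$ if $|z|\geq1$, we find that
\begin{equation}\label{shift}
|G(\xi+\eta,z)-G(\xi,z)|\leq(\omega(\sigma)+c\sigma)S(z).
\end{equation}
Hence (b) holds for small $\sigma$.

Finally, the definition of $G$ gives the identity
\begin{equation}\label{threepoint}
G(\xi,\eta+z)=G(\xi,\eta)+\langle F'(\xi+\eta)-F'(\xi),z\rangle+G(\xi+\eta,z).
\end{equation}
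The first two terms on the right differ from $\frac12F''(\xi)[\eta,\eta]$ and $F''(\xi)[\eta,z]$ by at most $\omega(\sigma)|\eta|^2$ and $\omega(\sigma)|\eta||z|$, respectively. The third is estimated by \eqref{shift}. Since $|\eta||z|\leq|\eta|^2+S(z)$, (c) holds for small $\sigma$.
\end{proof}

\section{A direct proof of the sufficiency theorem in the homogeneous case}\label{SecMain}

Throughout this section $F$ satisfies (H0)--(H2) and $u\in C^1(\overline\Omega,\R^N)$ is an $F$-extremal. We apply Lemma \ref{LemG} with $M:=\|\nabla u\|_\infty$, and we set
\[
\cE(\varphi):=\int_\Omega G(\nabla u,\nabla\varphi)\dx,\qquad
\cB(\varphi,\psi):=\int_\Omega F''(\nabla u)[\nabla\varphi,\nabla\psi]\dx.
\]
Since $u$ is an extremal, $\cE(\varphi)=\cF(u+\varphi)-\cF(u)$ for every variation $\varphi$.

\subsection{Quasiconvexity in the interior and at the free boundary}

For $x_0\in\partial\Omega$, let $\mathrm n(x_0)$ be the outer unit normal and let
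\[
B^-_{x_0}:=\{x\in B(x_0,1):\langle x-x_0,\mathrm n(x_0)\rangle<0\}.
\]
The integrand is \textbf{strongly quasiconvex on the free boundary} if
\begin{equation}\tag{H2$'$}
c_2\int_{B^-_{x_0}}|V(\nabla\psi)|^2\dx\leq\int_{B^-_{x_0}}\bigl(F(\nabla u(x_0)+\nabla\psi)-F(\nabla u(x_0))\bigr)\dx
\end{equation}
for all $x_0\in\Gamma_N$ and all $\psi\in C^\infty(\overline{B^-_{x_0}},\R^N)$ that vanish on $\partial B(x_0,1)$. This condition is void when $\Gamma_N=\emptyset$.

The two quasiconvexity conditions can be written in the same form. Call $(x_0,\psi)$ a \textbf{test pair} if either
\begin{itemize}
\item $x_0\in\Omega$ and $\psi\colon\R^n\to\R^N$ is Lipschitz with compact support, or
\item $x_0\in\Gamma_N$ and $\psi\in C^1(\overline{B^-_{x_0}},\R^N)$ vanishes near $\partial B(x_0,1)$.
\end{itemize}
Such a $\psi$ can be used in (H2), after scaling, or in (H2$'$), by approximation. In both cases the function $t\mapsto\int\bigl(F(\nabla u(x_0)+t\nabla\psi)-F(\nabla u(x_0))\bigr)\dx$ has a minimum at $t=0$, so $\int\langle F'(\nabla u(x_0)),\nabla\psi\rangle\dx=0$. Here the integrals are taken over the domain of $\psi$. With $\ell:=c_2/8$, conditions (H2) and (H2$'$) therefore imply that
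\begin{equation}\label{QC}
\int G(\nabla u(x_0),\nabla\psi)\dx\geq4\ell\int S(\nabla\psi)\dx\qquad\text{for every test pair }(x_0,\psi).
\end{equation}

\subsection{Statement of the sufficiency theorem}

\begin{theorem}\label{Main}
Let $F$ satisfy $\mathrm{(H0)}$--$\mathrm{(H2)}$ for some $p\in[2,\infty)$ and let $u\in C^1(\overline\Omega,\R^N)$ be an $F$-extremal. Assume $\mathrm{(H2')}$ and that, for some $c_3>0$,
\begin{equation}\label{secvar}
\cB(\varphi,\varphi)\geq c_3\|\nabla\varphi\|_2^2\qquad\text{for all }\varphi\in\Var.
\end{equation}
Then there are $\gamma,\delta>0$ such that
\begin{equation}\label{gap}
\cF(u+\varphi)-\cF(u)\geq\gamma\int_\Omega\bigl(|\nabla\varphi|^2+|\nabla\varphi|^p\bigr)\dx
\end{equation}
for all $\varphi\in\Var$ with $\|\varphi\|_p<\delta$. In particular, $u$ is an $\LL^p$-local minimizer, and hence a strong local minimizer.
\end{theorem}

\begin{remark}
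This contains \cite[Theorem 3.1]{CC}. When $p>2$ or $\Gamma_N\neq\emptyset$, that theorem assumes in addition the coercivity condition
\[
\cE(\varphi)\geq c_4\|\nabla\varphi\|_p^p-c_5\|\nabla\varphi\|_2^2\qquad\text{for all }\varphi\in\Var,
\]
with $c_4,c_5>0$. We do not use this condition.
\end{remark}

The hypotheses of Theorem \ref{Main} are in force for the rest of the section.

\subsection{The orthogonal splitting}

Let $H$ be the closure of $\cV$ in $\W^{1,2}(\Omega,\R^N)$. By \eqref{secvar} and Poincar\'e's inequality, $\cB$ is a scalar product on $H$ whose norm is equivalent to that of $\W^{1,2}$. For a finite-dimensional subspace $X\subseteq\cV$ we put
\[
X^\perp:=\{b\in\cV:\cB(a,b)=0\text{ for all }a\in X\},
\]
so that $\cV=X\oplus X^\perp$. The Poincar\'e constant of $X^\perp$ can be made as small as we wish.

\begin{lemma}\label{LemSplit}
For every $\theta>0$ there is a finite-dimensional subspace $X\subseteq\cV$ such that $\cS(b)\leq\theta\,\cS(\nabla b)$ for all $b\in X^\perp$.
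\end{lemma}

\begin{proof}
Take finite-dimensional subspaces $X_1\subseteq X_2\subseteq\dots\subseteq\cV$ whose union is dense in $H$. The spaces $X_k^\perp$ decrease, so it suffices to find, for each $q\in\{2,p\}$, an index $k$ such that $\|b\|_q^q\leq\theta\|\nabla b\|_q^q$ on $X_k^\perp$.

If there is none, we can choose $b_k\in X_k^\perp$ with $\|b_k\|_q=1$ and $\|\nabla b_k\|_q^q<1/\theta$. Since $q\geq2$, the sequence $(b_k)$ is bounded in $H$. It is eventually orthogonal to each $X_j$, so $b_k\rightharpoonup0$ in $H$. It is also bounded in $\W^{1,q}$, and Rellich's theorem gives $b_k\to0$ in $\LL^q$. This contradicts $\|b_k\|_q=1$.
\end{proof}

\subsection{Spatially-local minimality and the G{\aa}rding inequality}

Quasiconvexity enters through variations with small support. The following statement is essentially Zhang's theorem \cite{Zhang}, as extended to the free boundary in \cite[Theorem 3.7]{CC}. As in those papers, we prove it by freezing $\nabla u$. We flatten the boundary by a shear, so that no Jacobians appear.

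\begin{proposition}\label{PropLocal}
There is an $R>0$ such that $\cE(\varphi)\geq3\ell\,\cS(\nabla\varphi)$ for every $\varphi\in\cV$ whose support lies in a ball $B(y,R)$, $y\in\R^n$.
\end{proposition}

\begin{proof}
Take $\sigma$ from Lemma \ref{LemG} for $\varepsilon=\ell/2$, and decrease it so that $(1-\sigma)^p\geq7/8$. Since $\nabla u$ is uniformly continuous and $\partial\Omega$ is compact and of class $C^1$, there is an $R\in(0,\frac14)$ with the following two properties.
\begin{itemize}
\item[(i)] $|\nabla u(x)-\nabla u(x_0)|\leq\sigma$ for all $x,x_0\in\overline\Omega$ with $|x-x_0|\leq2R$.
\item[(ii)] Let $x_0\in\partial\Omega$, and write $x=x_0+x'+t\,\mathrm n(x_0)$ with $x'\perp\mathrm n(x_0)$. Inside $B(x_0,2R)$, the set $\Omega$ is given by $t<h(x')$, where $h$ is of class $C^1$ on $\{|x'|<2R\}$, $h(0)=0$ and $|\nabla h|\leq\sigma$.
\end{itemize}
We associate a test pair $(x_0,\psi)$ and a map $\Phi$ with $\varphi$, which we may assume is not identically zero.

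\smallskip
\noindent\textit{Case 1. The ball $B(y,R)$ does not meet $\Gamma_N$.} Then $\varphi=0$ on all of $\partial\Omega$. We take any $x_0\in\Omega\cap B(y,R)$, let $\psi$ be the extension of $\varphi$ by zero, and let $\Phi$ be the identity.

\smallskip
\noindent\textit{Case 2. The ball $B(y,R)$ contains a point $x_0\in\Gamma_N$.} With $h$ as in (ii), let $\Phi(x):=x+h(x')\,\mathrm n(x_0)$. Then $\Phi^{-1}$ maps $\Omega\cap B(x_0,2R)$ into $B^-_{x_0}\cap B(x_0,4R)$, and $\partial\Omega\cap B(x_0,2R)$ into the hyperplane $\{t=0\}$. We put $\psi:=\varphi\circ\Phi$ on $\Phi^{-1}(\overline\Omega\cap B(x_0,2R))$ and $\psi:=0$ on the rest of $\overline{B^-_{x_0}}$.

\smallskip
In both cases the support of $\varphi$ is a compact subset of $B(x_0,2R)$, $(x_0,\psi)$ is a test pair, $\det\nabla\Phi=1$ and
\[
|\nabla\psi-(\nabla\varphi)\circ\Phi|\leq\sigma|(\nabla\varphi)\circ\Phi|\qquad\text{on }\Phi^{-1}(\Omega\cap B(x_0,2R)).
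\]
We change variables and apply Lemma \ref{LemG}(b), which is possible by (i), and then \eqref{QC}. This gives
\[
\cE(\varphi)+\frac\ell2\,\cS(\nabla\varphi)\geq\int G(\nabla u(x_0),\nabla\psi)\dx\geq4\ell\int S(\nabla\psi)\dx\geq4\ell(1-\sigma)^p\cS(\nabla\varphi).
\]
The claim follows because $4(1-\sigma)^p\geq7/2$.
\end{proof}

To pass to arbitrary variations we average over translations, as in \cite[Theorem 4.1]{CCKr}; see also \cite[Lemma 4]{Laux}. One cut-off function is enough, and no grid is needed.

\begin{proposition}[G{\aa}rding inequality]\label{PropGarding}
There is a constant $C_0>0$ such that
\begin{equation}\label{Garding}
\cE(\varphi)\geq2\ell\,\cS(\nabla\varphi)-C_0\,\cS(\varphi)\qquad\text{for all }\varphi\in\cV.
\end{equation}
\end{proposition}

\begin{proof}
Choose $r<R$ so close to $R$ that $\kappa:=(R/r)^n-1$ satisfies $2^{p-1}\kappa L\leq\ell$. Fix $\rho\in C^1_c(B(0,R))$ with $0\leq\rho\leq1$ and $\rho=1$ on $B(0,r)$, and put
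\[
\varphi_y(x):=\rho(x-y)\varphi(x),\qquad K(x,z):=G(\nabla u(x),z)-3\ell S(z).
\]
By Proposition \ref{PropLocal}, $\int_\Omega K(x,\nabla\varphi_y)\dx\geq0$ for every $y\in\R^n$. The integrand equals $K(x,\nabla\varphi)$ if $|x-y|<r$, and it vanishes if $|x-y|\geq R$. In the remaining annulus, Lemma \ref{LemG}(a) bounds it from above by $L\bigl(2^{p-1}S(\nabla\varphi)+cS(\varphi)\bigr)$, with $c=c(p,\rho)$. We integrate in $y$, apply Fubini's theorem and divide by the volume of $B(0,r)$, to obtain
\[
0\leq\cE(\varphi)-3\ell\,\cS(\nabla\varphi)+\kappa L\bigl(2^{p-1}\cS(\nabla\varphi)+c\,\cS(\varphi)\bigr).
\]
By the choice of $r$, this implies \eqref{Garding}.
\end{proof}

\subsection{Proof of the sufficiency theorem}

\begin{proof}[Proof of Theorem \ref{Main}]
Both sides of \eqref{gap} are continuous in $\W^{1,p}$, so it is enough to consider $\varphi\in\cV$.

\medskip
\noindent\textit{Step 1. Choice of the splitting.} Let $X$ be given by Lemma \ref{LemSplit} for $\theta=\ell/C_0$. By \eqref{Garding},
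\begin{equation}\label{high}
\cE(b)\geq\ell\,\cS(\nabla b)\qquad\text{for all }b\in X^\perp.
\end{equation}
Write $\varphi=a+b$ with $a\in X$ and $b\in X^\perp$. Since $\cB(a,a)\leq\cB(\varphi,\varphi)$ and all norms on $X$ are equivalent, there is a $C_1>0$, independent of $\varphi$, such that
\begin{equation}\label{low}
\|\nabla a\|_\infty\leq C_1\|\nabla\varphi\|_2.
\end{equation}
Put $\varepsilon:=\min\{c_3/4,\ell/2\}$ and take the corresponding $\sigma\in(0,1)$ from Lemma \ref{LemG}. By H\"older's inequality, we can fix $\delta>0$ so that
\begin{equation}\label{delta}
\|\varphi\|_p<\delta\qquad\text{implies}\qquad C_0\,\cS(\varphi)\leq\ell(\sigma/C_1)^2.
\end{equation}

\medskip
\noindent\textit{Step 2. The case $\|\nabla a\|_\infty\leq\sigma$.} We integrate Lemma \ref{LemG}(c) with $\xi=\nabla u$, $\eta=\nabla a$ and $z=\nabla b$. Using \eqref{secvar}, the relation $\cB(a,b)=0$ and \eqref{high}, we get
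\begin{equation}\label{chain}
\begin{split}
\cE(\varphi)&\geq\tfrac12\cB(a,a)+\cB(a,b)+\cE(b)-\varepsilon\bigl(\|\nabla a\|_2^2+\cS(\nabla b)\bigr)\\
&\geq\varepsilon\bigl(\|\nabla a\|_2^2+\cS(\nabla b)\bigr)\\
&\geq2^{-p}\varepsilon\,\cS(\nabla\varphi).
\end{split}
\end{equation}
In the last line we used that $S(\nabla a)\leq2|\nabla a|^2$, since $|\nabla a|\leq1$.

\medskip
\noindent\textit{Step 3. The case $\|\nabla a\|_\infty>\sigma$.} Now \eqref{low} gives $\cS(\nabla\varphi)\geq(\sigma/C_1)^2$. If $\|\varphi\|_p<\delta$, then \eqref{Garding} and \eqref{delta} yield $\cE(\varphi)\geq\ell\,\cS(\nabla\varphi)$.

\medskip
In both cases \eqref{gap} holds with $\gamma:=2^{-p}\varepsilon$.
\end{proof}

\begin{remark}
The smallness of $\varphi$ was used only in Step 3. In view of the interpolation inequality $C_0\,\cS(\varphi)\leq\frac\ell2\cS(\nabla\varphi)+c(\|\varphi\|_1^2+\|\varphi\|_1^p)$, that step also works if only $\|\varphi\|_1$ is small. Thus $u$ is even an $\LL^1$-local minimizer.
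\end{remark}

\section{A sufficiency theorem for integrands with lower order terms}\label{SecLower}

The original theorem of \cite{GM} concerns integrands $F(x,v,z)$ on $\overline\Omega\times\R^N\times\R^{N\times n}$. Our argument applies to them once the last two arguments are treated as a single variable $\zeta=(v,z)$. Primes now denote derivatives in $\zeta$, and we write $D\varphi:=(\varphi,\nabla\varphi)$. For a given $u\in C^1(\overline\Omega,\R^N)$ we set
\begin{gather*}
G(x,\xi,\zeta):=F(x,\xi+\zeta)-F(x,\xi)-\langle F'(x,\xi),\zeta\rangle,\\
G_0(x,z):=G\bigl(x,Du(x),(0,z)\bigr),\\
\cE(\varphi):=\int_\Omega G(x,Du,D\varphi)\dx,\qquad
\cB(\varphi,\psi):=\int_\Omega F''(x,Du)[D\varphi,D\psi]\dx.
\end{gather*}
The following hypotheses, in which $p\geq2$, are modelled on those of \cite{GM,CCKo}, with the coercivity conditions omitted.
\begin{itemize}
\item[(L0)] $F$, $F'$ and $F''$ are continuous in $(x,\zeta)$.
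\item[(L1)] $|F|+|F_v|\leq c(1+|z|^p)$ and $|F_z|\leq c(1+|z|^{p-1})$, uniformly for $x\in\overline\Omega$ and for $v$ in bounded sets.
\item[(L2)] For some $\ell>0$, \eqref{QC} holds with $G_0(x_0,\cdot)$ in place of $G(\nabla u(x_0),\cdot)$.
\item[(UC)] The functions $x\mapsto(1+|z|^p)^{-1}F(x,u(x),\nabla u(x)+z)$, for $z\in\R^{N\times n}$, are uniformly equicontinuous on $\overline\Omega$.
\end{itemize}

\begin{theorem}\label{Lower}
Assume $\mathrm{(L0)}$--$\mathrm{(L2)}$ and $\mathrm{(UC)}$. Suppose that, for some $c_3>0$ and all $\varphi\in\cV$,
\[
\int_\Omega\langle F'(x,Du),D\varphi\rangle\dx=0\qquad\text{and}\qquad\cB(\varphi,\varphi)\geq c_3\|\nabla\varphi\|_2^2.
\]
Then there are $\gamma,\delta>0$ such that
\[
\int_\Omega\bigl(F(x,Du+D\varphi)-F(x,Du)\bigr)\dx\geq\gamma\,\cS(\nabla\varphi)
\]
for all $\varphi\in\cV$ with $\|\varphi\|_\infty<\delta$. If $F$ does not depend on $v$, it is enough that $\|\varphi\|_p<\delta$.
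\end{theorem}

\begin{proof}
As before, the energy increment equals $\cE(\varphi)$.

\medskip
\noindent\textit{Step 1. The G{\aa}rding inequality.} As in Lemma \ref{LemG}, we have $|\partial_zG_0|\leq c(|z|+|z|^{p-1})$. Moreover, $|G_0(x_0,z)-G_0(x,z)|/S(z)\to0$ uniformly as $|x-x_0|\to0$. This follows from Taylor's formula and (L0) if $|z|<1$, and from (UC) and (L0) if $|z|\geq1$. Hence $|G_0(x,z)|\leq LS(z)$ for some $L$, and for every $\varepsilon>0$ there is a $\sigma>0$ such that
\[
|G_0(x_0,w)-G_0(x,z)|\leq\varepsilon S(z)\qquad\text{if }|x-x_0|\leq\sigma\text{ and }|w-z|\leq\sigma|z|.
\]
These two estimates and (L2) are the only properties of the integrand used in Propositions \ref{PropLocal} and \ref{PropGarding}. Therefore \eqref{Garding} holds for the functional $\int_\Omega G_0(x,\nabla\varphi)\dx$.

Next, $\partial_vG=F_v(x,\xi+\zeta)-F_v(x,\xi)$, so (L0) and (L1) give
\[
\bigl|G\bigl(x,Du(x),(v,z)\bigr)-G_0(x,z)\bigr|\leq c|v|\bigl(|v|+|z|+|z|^p\bigr)\qquad\text{for }|v|\leq1.
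\]
By Young's inequality, there is a $\tau\in(0,1)$ such that the right hand side is at most $\frac\ell2S(z)+c|v|^2$ for $|v|\leq\tau$. After enlarging $C_0$, we conclude that
\begin{equation}\label{Garding2}
\cE(\varphi)\geq\tfrac32\ell\,\cS(\nabla\varphi)-C_0\,\cS(\varphi)\qquad\text{for all }\varphi\in\cV\text{ with }\|\varphi\|_\infty\leq\tau.
\end{equation}

\medskip
\noindent\textit{Step 2. The pointwise inequality.} Let $\xi$ range over a bounded set and let $\zeta=(v,z)$ with $|v|\leq1$. If $|\zeta|\geq1$, then $|\partial_\xi G|\leq cS(\zeta)$ by (L0) and (L1). Using Taylor's formula for $|\zeta|<1$, we again obtain \eqref{shift}, with $\zeta$ in place of $z$. Identity \eqref{threepoint} is unchanged. Hence Lemma \ref{LemG}(c) holds for these $\zeta$, uniformly in $x$.

\medskip
\noindent\textit{Step 3. Conclusion.} The form $\cB$ is again an equivalent scalar product on $H$, so Lemma \ref{LemSplit} applies. We take $\theta=\ell/(2C_0)$ and split $\varphi=a+b$ accordingly. By the equivalence of norms on $X$ and Poincar\'e's inequality, there are $C_1,C_2>0$ such that
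\[
\|Da\|_\infty\leq C_1\|\nabla\varphi\|_2,\qquad\|Da\|_2^2+\cS(Db)\leq C_2\bigl(\|\nabla a\|_2^2+\cS(\nabla b)\bigr).
\]
Let $\varepsilon:=\min\{c_3/4,\ell/2\}$, let $\sigma\leq\tau/2$ correspond to $\varepsilon/C_2$ in Step 2, and suppose that $\|\varphi\|_\infty\leq\tau/2$.

If $\|Da\|_\infty\leq\sigma$, then $\|b\|_\infty\leq\tau$, and \eqref{Garding2} gives $\cE(b)\geq\ell\,\cS(\nabla b)$. Integrating the inequality of Step 2 with $\xi=Du$, $\eta=Da$ and $\zeta=Db$, we arrive at \eqref{chain}. Otherwise $\cS(\nabla\varphi)\geq(\sigma/C_1)^2$, and \eqref{Garding2} gives $\cE(\varphi)\geq\ell\,\cS(\nabla\varphi)$ as soon as $\|\varphi\|_p$ is small. This proves the first assertion.

If $F$ does not depend on $v$, then Steps 1 and 2 hold with no restriction on $|v|$. The bound on $\|\varphi\|_\infty$ is then unnecessary, which proves the second assertion.
\end{proof}

\end{document}
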